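\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling exponents for the corrugated waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roughness of the ray angle in a periodically corrugated waveguide is determined rigorously, up to constant factors, for all iteration numbers $n$ and all small amplitudes $\delta$. If the rays are launched uniformly in a central strip filling any fixed fraction of the region between the first invariant spanning curves, the roughness is of order $\min(n\delta,\delta^{1/2})$. For these ensembles this proves the roughening exponent $\alpha=1/2$, but it gives $\beta=1$ and $z=-1/2$ in place of the accepted values $1/2$ and $-1$. The same holds for a positive proportion of fixed launch angles. The law extends to the exact billiard with any analytic profile, to the complete Fermi--Ulam model, and to a family of maps with other values of $\alpha$.
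\end{abstract}
\maketitle

Rays in a periodically modulated channel serve as a model for sound in the ocean \cite{ocean} and for ballistic electrons \cite{ripple}. They also give a simple example of the transition from integrability to non-integrability. For a corrugation of amplitude $\delta$, Leonel \cite{Leonel} found numerically that the deviation $\omega$ of the ray angle grows as $(n\delta^2)^\beta$ and saturates at $\omega_{\rm sat}\propto\delta^\alpha$ after $n_x\propto\delta^z$ reflections, with
\begin{equation}
\alpha\approx\tfrac12,\qquad \beta\approx\tfrac12,\qquad z=\alpha/\beta-2\approx-1 .
\label{old}
\end{equation}
The simulations used a very small launch angle. The scaling hypotheses were stated to persist for larger angles, with one additional crossover. The same exponents were found in the Fermi--Ulam model \cite{FUM}, and they are now taken to define a universality class \cite{review1,review2}.

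The analytical accounts of Eq.\ (\ref{old}) are heuristic. The first invariant spanning curve is located by a local comparison with the standard map, and the motion below it is treated as a diffusion with coefficient of order $\delta^2$ \cite{Saif,review1,review2}. Invariant curves are known rigorously in such systems \cite{Levi}, but they bound $\omega$ only from above. For the standard map with large parameter $K$, a diffusion limit has been proved for times $o(K^{1/4})$ \cite{BDZ}, and positive metric entropy has recently been established \cite{OpenAI,Slij}. Neither result covers the waveguide, where the local parameter changes along the orbit and is of order one in much of the accessible region. To my knowledge, no lower bound of order $\delta^{1/2}$ on $\omega_{\rm sat}$ has been proved.

In this Letter, I prove matching upper and lower bounds on $\omega$ at all times, for launch angles spread over a fixed fraction of the accessible region. No ergodicity or random phase assumption is made. The lower bound comes from the accelerator modes of the standard map \cite{Chirikov}. Their transient counterparts in the Fermi map, and their effect on diffusion, were studied non-rigorously by Lichtenberg, Lieberman and Murray \cite{LLM}. I show that they carry a fraction of the rays across a fraction of the region, and that neither fraction vanishes as $\delta\to0$. The maximal ergodic theorem then turns these finite flights into a bound for all times.

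The model of Ref.\ \cite{Leonel} has a position $X$ and a scaled angle $\gamma$. In terms of $x=X+1/\gamma$ it reads
\begin{equation}
T:\ \left\{\begin{array}{l}
\gamma_{n+1}=\gamma_n+2\delta\sin x_n,\\[2pt]
x_{n+1}=x_n+2/\gamma_{n+1}\pmod{2\pi}.
\end{array}\right.
\label{map}
\end{equation}
The map is defined almost everywhere, preserves area, and commutes with $(x,\gamma)\mapsto(-x,-\gamma)$. The {\it roughness} $\omega(n,\delta)$ is the ensemble average of the standard deviation $w_n$ of $\gamma_0,\dots,\gamma_{n-1}$, which satisfies
\begin{equation}
w_n^2=\frac1n\sum_{i=0}^{n-1}(\gamma_i-\bar\gamma)^2
=\frac1{2n^2}\sum_{i,k=0}^{n-1}(\gamma_i-\gamma_k)^2 .
\label{rough}
\end{equation}
In a {\it strip ensemble} the initial points are uniform in $|\gamma_0|\le\eta\sqrt\delta$. In a {\it line ensemble}, the kind used in Ref.\ \cite{Leonel}, $\gamma_0$ is fixed and $X_0$ is uniform. Below, $c$ and $C$ are positive constants independent of $n$ and $\delta$, and $A\asymp B$ means $cB\le A\le CB$.

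{\bf Theorem 1.} {\it Fix $0<\eta\le2$. The following hold for all sufficiently small $\delta$.

(i) No invariant spanning curve meets $|\gamma|\le2.015\sqrt\delta$. There is one in each of the bands $2.015\sqrt\delta<\pm\gamma<2.03\sqrt\delta$.

(ii) For the strip ensemble and every $n\ge2$,
\begin{equation}
c\min(n\delta,\sqrt\delta)\le\omega(n,\delta)\le2.03\min(n\delta,\sqrt\delta),
\label{main}
\end{equation}
where $c$ depends only on $\eta$. The limit $\omega_{\rm sat}=\lim_{n\to\infty}\omega$ exists, and $\omega_{\rm sat}\asymp\sqrt\delta$.

(iii) The bounds (\ref{main}) hold, for all $n\ge2$, for every line ensemble with $\gamma_0$ in a subset of $(0,\eta\sqrt\delta)$ of measure at least $c\sqrt\delta$.

(iv) For each fixed $\rho\in(\frac12,\frac59)$ there are line ensembles with $\gamma_0\asymp\delta^\rho$, and times $n\asymp\delta^{5\rho-3}\ll\delta^{-1}$, such that
\begin{equation}
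\omega(n,\delta)/(n\delta^2)^{1/2}\ge c\,\delta^{(9\rho-5)/2}\to\infty .
\label{low}
\end{equation}}

I use the KAM theorem in the following form \cite{KAM}. Let $F$ be an exact area-preserving twist map, real-analytic near an analytic graph parametrized by $k(t)$, and let $\nu$ be a Diophantine rotation. Suppose that $F(k(t))=k(t+\nu)$ holds on a complex strip up to an error $e$, small enough in terms of $\nu$, the strip, and bounds on $F$, $k$ and the twist. Then there is an exact solution within $O(e)$ of $k$ on a narrower strip, locally unique up to a shift of $t$.

Consider first the spanning curves. By symmetry it suffices to treat $\gamma>0$. Take a large $P\in2\pi\mathbb Z$ and put $\gamma=(2/P)(1-u/P)$. With primes denoting the next iterate, Eq.\ (\ref{map}) becomes
\begin{equation}
u'=u-\delta P^2\sin x,\qquad x'=x+\frac{u'}{1-u'/P}.
\label{local}
\end{equation}
If $\delta\to0$ and $\delta P^2\to K>0$, this exact area-preserving map tends to the standard map with parameter $K$, uniformly on bounded complex sets. Bounded values of $u$ then correspond to $\gamma/\sqrt\delta\to2/\sqrt K$. Figueras, Haro and Luque \cite{FHL} proved that at $K=0.9716$ the standard map has an analytic KAM curve with golden rotation number. By the KAM theorem it persists for Eq.\ (\ref{local}). Since $2/\sqrt{0.9716}=2.0290\ldots$, this gives the curves in (i).

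Suppose now that, along a sequence $\delta\to0$, an invariant spanning curve meets $0<\gamma\le2.015\sqrt\delta$. By Birkhoff's theorem it is a Lipschitz graph, and a classical argument bounds its height \cite{Mather}. Let $H(x)=x+2/\gamma'$ be the increasing lift of the induced circle map. Then
\[
2\delta\sin t=\frac2{H(t)-t}-\frac2{t-H^{-1}(t)} .
\]
At $t=0$ both denominators have the same value $p_0$. For small $t>0$, monotonicity bounds the right side by $2/(p_0-t)-2/(p_0+t)$. Letting $t\to0$ gives $\delta p_0^2\le2$.

The advance $H(t)-t$ varies by less than $2\pi$. Choosing $P$ nearest to $p_0$ therefore keeps $u$ bounded on the curve, and along a subsequence $\delta P^2\to K$ with $4/2.015^2\le K\le2$. The Lipschitz constants of the graphs $u(x)$ depend only on the twist and derivative bounds of Eq.\ (\ref{local}), so they are uniform. A further subsequence converges to an invariant spanning curve of the standard map. But $4/2.015^2>63/64$, and MacKay and Percival \cite{MP} proved that there is no such curve for $K\ge63/64$. This proves (i).

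Let $Z$ be the region between the two KAM curves. On the band $\sqrt\delta\le\gamma\le3\sqrt\delta$ the map is continuous and injective. The part of the band below the curve is connected, so it is mapped to one side of the curve. This is the lower side, because a step changes $\gamma$ by at most $2\delta$. Points with $|\gamma|<\sqrt\delta$ cannot reach either curve in one step. Hence $Z$ is invariant and $w_n\le2.03\sqrt\delta$ on $Z$. Equation (\ref{rough}) also gives $w_n\le n\delta/\sqrt3$. The upper bounds in (ii) and (iii) follow. The limit $\omega_{\rm sat}$ exists by the ergodic theorem and bounded convergence.

The lower bounds use only two properties, which I state in a form that also covers other models. They involve a scale $\Delta$ for which $\varepsilon=\delta/\Delta\to0$.

(A) The map preserves a probability measure $\mu$ on a region $Z$ that contains $|\gamma|\le\eta\Delta$ and lies in $|\gamma|\le C\Delta$. On $Z$ a step changes $\gamma$ by at most $C\delta$. The strip ensemble is $\mu$ conditioned on $|\gamma|\le\eta\Delta$.

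(B) For $\gamma>0$, let $p$ be the unreduced advance of $x$ in the preceding step. Where $\varepsilon p$ lies in a fixed compact subset of $(0,\infty)$, the pair $(x,p)$ is a system of coordinates, $\gamma/\Delta=S(\varepsilon p)+o(1)$, the density of $\mu$ on $Z$ is $\asymp\varepsilon$, and
\begin{equation}
\begin{aligned}
p'&=p+K(\varepsilon p)g(x)+\varepsilon R(x,p),\qquad x'=x+p',\\
\gamma'&=\gamma-2\delta g(x)+o(\delta).
\end{aligned}
\label{form}
\end{equation}
Here $R$ is bounded uniformly in $\delta$. The function $g\not\equiv0$ is real-analytic and $2\pi$-periodic, with zero mean. Up to positive factors, $K(\tau)$ is a positive power of $\tau$ and $S(\tau)$ is a negative power.

For Eq.\ (\ref{map}), $\mu$ is normalized area, $\Delta=\varepsilon=\sqrt\delta$, $p=2/\gamma$, $S=2/\tau$, $K=\tau^2$, $g=-\sin x$, and
\begin{equation}
\varepsilon R=\frac{\delta^2p^3\sin^2x}{1+\delta p\sin x}.
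\label{rem}
\end{equation}

The first step is to construct an accelerator island with $K$ held fixed. Let $g$ attain its maximum $g_*>0$ at $x_*$, so that
\[
g(x_*+t)=g_*[1-bt^q+O(t^{q+1})],
\]
with $b>0$ and $q$ even. For an integer $m\ge1$, consider the map of the plane
\begin{equation}
v'=v+Kg(x)-2\pi m,\qquad x'=x+v'.
\label{frozen}
\end{equation}
It describes Eq.\ (\ref{form}), with $K$ frozen and $R$ dropped, in a frame that gains $2\pi m$ in $p$ per step. Take a large integer $N$, put $h=1/N$, and define $\lambda>0$ by $2\pi mb\lambda^{q-1}=h^2$. As in the usual local analysis of accelerator modes \cite{KRW}, rescale by
\[
x=x_*+\lambda\xi,\quad v=\lambda h\zeta,\quad Kg_*=2\pi m+\lambda h^2a .
\]
Equation (\ref{frozen}) becomes
\begin{equation}
\zeta'=\zeta+h[a-\xi^q+O(\lambda)],\qquad \xi'=\xi+h\zeta'.
\label{euler}
\end{equation}
The remainder is uniform in $m$ and on bounded complex sets of $(\xi,a)$. Also $\lambda\to0$ as $N\to\infty$, uniformly in $m$. Thus Eq.\ (\ref{euler}) is an Euler scheme for $\ddot\xi=a-\xi^q$. Its $N$th iterate $F_a$ converges to the time-one map of this flow on a complex neighborhood of any compact set of closed orbits.

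At $a=1$ the flow has a center at $\xi=1$, enclosed by a loop through the saddle $\xi=-1$. The period of the closed orbits is analytic in the energy and diverges at the loop, so it is not constant. Hence some closed orbit has non-zero twist and a Diophantine rotation in unit time. The map $F_a$ is exact, being an area-preserving diffeomorphism of the plane. Apply the KAM theorem in the action-angle variables of the flow. For large $N$ and small $a_*\in(0,1)$, each $F_a$ with $|a-1|\le a_*$ has an invariant curve $\Gamma_a$ near this orbit, with uniform analytic bounds.

The curve $\Gamma_a$ is invariant under $F_{\tilde a}$ up to an error $O(|a-\tilde a|)$. A second application of the theorem, together with uniqueness, shows that $\Gamma_{\tilde a}$ lies within $C|a-\tilde a|$ of $\Gamma_a$. The disk $D_a$ bounded by $\Gamma_a$ satisfies $F_aD_a=D_a$, and its area and perimeter are $\asymp1$.

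The $N$ intermediate images of $D_a$ stay in a bounded set independent of $N$. Fix $N$ so large that $g(x)\ge g_*/2$ and $|x-x_*|,|v|<1$ on the unit neighborhood of that set. None of the constants in this construction depends on $m$.

The second step is to let $K$ drift. The argument is an estimate of the area lost through a moving boundary, in the spirit of Kasuga's adiabatic theorem \cite{Kasuga}. Fix $m$ so large that $S(\tau)<\eta/2$ whenever $K(\tau)g_*\ge2\pi m$. For each positive integer $j$, use the chart $v=p-2\pi j$, and let $a(j)$ be the value of $a$ given by $K=K(2\pi\varepsilon j)$. When $|a(j)-1|\le a_*$, let $U_j$ be the disk $D_{a(j)}$ placed in chart $j$. These disks are disjoint, lie in $0<\gamma<\eta\Delta$, and have $\mu(U_j)\asymp\varepsilon$. Since $a(j+1)-a(j)\asymp\varepsilon$ in this range, there are $\asymp1/\varepsilon$ indices with $|a(j)-1|\le a_*/2$. Call them {\it admissible}.

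Start in $U_j$ and read the $i$th iterate in chart $j+mi$, for $i\le N$. Along this stretch $K(\varepsilon p)=K(2\pi\varepsilon j)+O(\varepsilon)$. So, in the variables $(\xi,\zeta)$,
\begin{equation}
|T^N-F_{a(j)}|\le C\sigma,\qquad |a(j+mN)-a(j)|\le C\sigma,
\label{drift}
\end{equation}
with $\sigma=\varepsilon$. It follows that $T^NU_j$ lies within $C\sigma$ of $U_{j+mN}$, whenever both disks are defined. Their perimeters are bounded, and the density of $\mu$ varies by a bounded factor over all the disks and their neighborhoods. Therefore
\begin{equation}
\mu(T^NU_j\setminus U_{j+mN})\le C\sigma\,\mu(U_j).
\label{leak}
\end{equation}

Let $j$ be admissible. By Eq.\ (\ref{drift}), the disks $U_{j+kmN}$ are defined for $k\le c/\sigma$, and their measures are comparable. Consider the points of $U_j$ whose image under $T^{kN}$ misses $U_{j+kmN}$ for the first time at a given $k$. By Eq.\ (\ref{leak}) and the invariance of $\mu$, they have measure at most $C\sigma\mu(U_j)$. Summing over $k\le c/\sigma$, with $c$ small, shows that at least half of $U_j$ follows the disks throughout.

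Let $B$ be the union of these surviving sets over all admissible $j$. Then $r=\mu(B)\ge c$. A ray starting in $B$ keeps $g(x_i)\ge g_*/2$, so by Eq.\ (\ref{form})
\begin{equation}
\gamma_{i+1}-\gamma_i\le-\tfrac12g_*\delta\quad(0\le i<\ell),\qquad \ell\asymp1/\sigma .
\label{flight}
\end{equation}
Call its first $\ell$ values a {\it flight}. Equations (\ref{rough}) and (\ref{flight}) give, on $B$,
\begin{equation}
w_n^2\ge\frac{g_*^2\delta^2}{48}(n^2-1)\ge c\,n^2\delta^2\qquad(2\le n\le\ell).
\label{short}
\end{equation}
Note that $\ell\delta\asymp\Delta$.

The third step extends this bound to all times. The maximal ergodic theorem \cite{Walters} states that $\int_E\varphi\,d\mu\ge0$, where $E$ is the set on which some sum $\sum_{i<n}\varphi\circ T^i$ is positive. It does not require ergodicity. Taking $\varphi=r/2-1_B$ gives $\mu(B\cap E)\le r/2$. Thus $G=B\setminus E$ has $\mu(G)\ge r/2$, and every ray starting in $G$ satisfies
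\begin{equation}
\#\{0\le i<n:(x_i,\gamma_i)\in B\}\ge rn/2\quad\text{for all }n.
\label{visits}
\end{equation}

A sum of squared deviations is smallest about the mean of its own terms. Each flight contained in the first $n$ steps therefore contributes at least $c\ell\Delta^2$ to $nw_n^2$, by Eq.\ (\ref{short}), and the contributions of disjoint flights add. If $\ell<n\le2\ell$, the initial flight already gives $w_n^2\ge c\Delta^2$. If $n>2\ell$, Eq.\ (\ref{visits}) provides at least $rn/4$ visits to $B$ before time $n-\ell$. Choosing them successively, at least $\ell$ steps apart, yields at least $rn/(4\ell)$ disjoint flights. Again $w_n^2\ge c\Delta^2$. Altogether,
\begin{equation}
w_n\ge c\min(n\delta,\Delta)\quad\text{on $G$, for all }n\ge2 .
\label{point}
\end{equation}

The set $G$ lies in the strip and has probability at least $r/2$ in the strip ensemble. This proves (ii). By Fubini's theorem, the values of $\gamma_0$ for which $G$ occupies a fraction at least $r/4$ of the line have probability at least $r/4$. This proves (iii).

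For (iv), return to Eq.\ (\ref{map}) and repeat the second step with $m=\lceil\delta^{1-2\rho}\rceil$. Now $q=2$, $\lambda\asymp1/m$ and $\varepsilon p\asymp\sqrt m$, so the disks lie at $\gamma\asymp\delta^\rho$. The remainder (\ref{rem}) and the change of $K=\delta p^2$ in $N$ steps are both $O(\varepsilon m^{3/2})$. Dividing by $\lambda$ shows that Eq.\ (\ref{drift}) holds, with constants independent of $m$, for
\[
\sigma=\varepsilon m^{5/2}\asymp\delta^{3-5\rho}\to0 .
\]
In particular an admissible index exists. The density of $\mu$ is proportional to $p^{-2}$ and still varies by a bounded factor, so Eqs.\ (\ref{leak})--(\ref{short}) follow as before. The survivors in one disk have area $\asymp1$ in $(\xi,\zeta)$. Hence some line $\zeta={\rm const}$, which is a line of constant $\gamma$, meets them in a set of $x$-length at least $c/m$. For that line $\omega(\ell,\delta)\ge c\ell\delta/m$, which is Eq.\ (\ref{low}) at $n=\ell$. The proof of Theorem 1 is complete.

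The critical exponents can now be read off. For the ensembles in (ii) and (iii), the roughness grows as $n\delta$ and reaches the order of its saturation value at $n_x\asymp\delta^{-1/2}$. Thus
\begin{equation}
\alpha=\tfrac12,\qquad\beta=1,\qquad z=\alpha/\beta-1=-\tfrac12 .
\label{new}
\end{equation}
The collapse implied by Eq.\ (\ref{old}) would make $\omega/\sqrt\delta$ a function of $n\delta$. For a strip ensemble this fails even up to constant factors. Indeed, the pairs $(n,\delta)=(2,1/(2k))$ and $(k,1/k^2)$ have the same $n\delta$, but give $\omega/\sqrt\delta\asymp k^{-1/2}$ and $\omega/\sqrt\delta\asymp1$. A diffusion equation with coefficient $O(\delta^2)$ also fails. At $n=\ell\asymp\delta^{-1/2}$ it predicts a mean square displacement $O(\delta^{3/2})$, whereas Eq.\ (\ref{flight}) gives at least $c\delta$.

These conclusions do not depend on the approximations behind Eq.\ (\ref{map}). Let $Y(x)=y_0+\delta f(x)$, with $y_0>0$ and with $f$ non-constant, real-analytic and $2\pi$-periodic. Consider three further models.

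(a) The exact billiard in $0<y<Y(x)$, including multiple reflections. Here $X$ and $\gamma>0$ are the position and angle at the flat wall, the invariant measure is $\sin\gamma\,d\gamma\,dX$, and $\Delta=\sqrt\delta$.

(b) The complete Fermi--Ulam model, whose moving wall is at $Y(x)$ at time $x$. Here $X$ and $\gamma>0$ are the time and speed at the fixed wall, the invariant measure is $\gamma\,d\gamma\,dX$, and $\Delta=\sqrt\delta$.

(c) The area-preserving maps $\gamma'=\gamma+2\delta\sin x$, $x'=x+|\gamma'|^{-\kappa}$ with $\kappa>0$ \cite{Saif}. Here $X=x$ and $\Delta=\delta^{1/(1+\kappa)}$.

{\bf Theorem 2.} {\it In each of these models, fix $\eta>0$ and distribute the initial points on $|\gamma_0|\le\eta\Delta$ according to the invariant measure. Then, for all small $\delta$ and all $n\ge2$,
\[
\omega(n,\delta)\asymp\min(n\delta,\Delta).
\]
The same holds for line ensembles with $\gamma_0$ in a subset of $(0,\eta\Delta)$ of measure at least $c\Delta$.}

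It suffices to verify (A) and (B). In model (a), let $M=\max|Y'|=O(\delta)$ and $\gamma<\pi/4$. A ray with inclination $\phi$ can hit the upper wall only where the wall has inclination $\psi\le\phi$, and it leaves with inclination $2\psi-\phi$. If $\gamma>3M$, it leaves with inclination below $-M$ and returns directly to the flat wall. If $\gamma\le3M$, all its inclinations before that return lie in $[-5M,3M]$. In both cases $|\gamma'-\gamma|\le5M$.

For $\gamma\asymp\varepsilon=\sqrt\delta$ there is thus a single collision, at a point $x$, and
\begin{equation}
\begin{aligned}
p\tan\gamma&=Y(x-p)+Y(x),\\
\gamma'&=\gamma-2\arctan Y'(x),\\
p'\tan\gamma'&=Y(x)+Y(x+p').
\end{aligned}
\label{exact}
\end{equation}
The last equation determines $p'$ by a contraction with constant $O(\varepsilon)$. This remains true for complex $x$ and $p$ with imaginary parts below a small fixed bound. Equation (\ref{exact}) gives $\gamma=2y_0/p+O(\varepsilon^3)$ and
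\[
2y_0/p'=2y_0/p-2\delta f'(x)+O(\varepsilon^3).
\]
This is Eq.\ (\ref{form}) with $g=f'$, $K=\tau^2/y_0$ and $S=2y_0/\tau$, and with $R$ analytic and bounded on that complex domain. Since $X=x-Y(x)\cot\gamma$, one has $\partial X/\partial x=1+O(\varepsilon)$ at fixed $\gamma$, while $|\partial\gamma/\partial p|\asymp\varepsilon^2$ at fixed $x$. The invariant measure therefore has density $\asymp\varepsilon^3$ in $(x,p)$. A region of height $\asymp\varepsilon$ has measure $\asymp\varepsilon^2$, so the normalized density is $\asymp\varepsilon$.

Model (b) obeys the same equations and estimates, with velocities in place of inclinations and with $\sin$, $\tan$ and $\arctan$ replaced by the identity.

In model (c), $p=\gamma^{-\kappa}$ and $\varepsilon=\Delta^\kappa$. With $\tau=\varepsilon p$,
\[
p'=p\,(1+2\varepsilon\tau^{1/\kappa}\sin x)^{-\kappa}.
\]
This gives Eq.\ (\ref{form}) with $g=-\sin x$, $K=2\kappa\tau^{1+1/\kappa}$, $S=\tau^{-1/\kappa}$ and $R$ analytic and bounded. Also $|d\gamma|/\Delta\asymp\varepsilon|dp|$. Negative $\gamma$ gives the same form with the opposite sign of $g$.

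It remains to find $Z$. Take $P\in2\pi\mathbb Z$ with $\varepsilon P$ tending to a small fixed $\tau$ for which $S(\tau)>2\eta$. In the variables $(x,p-P)$, each model differs from the integrable twist by $O(K(\tau))+o(1)$ on a fixed complex annulus. Each is exact symplectic for its own area form, so every spanning curve meets its image. Moser's twist theorem \cite{SM} states that a sufficiently small analytic perturbation of the twist with this intersection property has an invariant spanning curve. This curve lies at $\gamma/\Delta=S(\tau)+o(1)$, and in model (c) there is also one at negative $\gamma$. Since the steps are $O(\delta)$, the curves bound an invariant region $Z$, as before. This proves Theorem 2.

In summary, the roughness of the corrugated waveguide has been determined up to constants, at all times, for every central strip of fixed relative width and for a positive proportion of launch angles. For these ensembles the simplified map, the exact billiard and the complete Fermi--Ulam model share the exponents (\ref{new}). The family (c) has $\alpha=1/(1+\kappa)$, $\beta=1$ and $z=-\kappa/(1+\kappa)$. The accepted roughening exponent is thereby proved, while the accepted growth and dynamical exponents do not survive an increase of the launch angle.

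Two limitations should be stated. First, the constant $c$ has not been computed and may be very small, so diffusion may hide the flights at the amplitudes used in simulations. A further relaxation at $n\asymp1/\delta$ is not excluded, although it can change $\omega$ only by a bounded factor. Second, for the particular launch angle $\gamma_0=10^{-2}\delta$ simulated in Ref.\ \cite{Leonel}, I have proved only the upper bound in Eq.\ (\ref{main}). Those simulations are not contradicted, and a matching lower bound on their saturation value remains open.

\end{document}
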